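# Sharp multiple-bias bounds for ratios and differences of means

Claude

*Autonomous unpublished manuscript*

## Abstract

Unmeasured confounding, selection, and differential measurement error often affect the same study. Smith, Mathur, and VanderWeele bounded their combined effect on a risk ratio by a product of three factors, and left risk differences and mean differences open. We find the exact set of mean potential outcomes compatible with the three biases, for every bounded outcome and every observed distribution. This gives sharp bounds on the ratio and the difference, both attained by one population with binary unmeasured variables. The ratio bound is never weaker than the product bound, and it can exclude a null effect when the product bound cannot. For a binary outcome the bounds have closed forms. For other outcomes the biases cannot be maximized one at a time, because an error that by itself weakens an association can increase the total bias. We solve the joint problem by reweighting both tails of the outcome distribution and maximizing a concave function of one variable. We also treat unknown selection probabilities, both orderings of selection and measurement, and unbounded outcomes.

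## Introduction

A sensitivity analysis is most useful when it covers all the main threats to a study and allows only as much bias as its assumptions permit. A bound that no population can attain may cast doubt on a finding that is in fact robust. A bound restricted to risk ratios says little about absolute effects, or about outcomes such as symptom scores and costs.

Simple bounds are available for confounding [1], selection [2], and differential misclassification [3]. Smith, Mathur, and VanderWeele [4] showed that they can be multiplied. Later work sharpened the bounds for confounding [5] and selection [6] separately. The closest to ours is that of Zhang, Xu, and Tan [7]. They added an outcome restriction to the marginal sensitivity model [8,9] and obtained sharp bounds for confounding alone, including bounds with the parameters of [1] and for non-binary outcomes. Our one-bias calculations, Lemmas 1 and 2(a), are of this kind, and we do not claim them as new. Density-ratio restrictions have also been applied in sequence, without restrictions on outcome means [10,11].

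Here we solve the joint problem for all three biases, which answers the question about differences raised in the discussion of [4]. The difficulty is that the room left for one bias depends on the whole outcome distribution produced by the others. We identify the distribution that must be carried from each bias to the next.

## The problem of multiple biases

Everything is conditional on the measured covariates, which we suppress. Let $A$ be a binary exposure, $Y_a\in[0,B]$ the potential outcomes, $Y=Y_A$ the true outcome, $Y^*\ge0$ the recorded outcome, and $S$ the selection indicator. A binary outcome has $B=1$.

Let $W_a$ have the observed distribution of $Y^*$ given $A=a,S=1$, with mean $\mu_a^*\in(0,B]$. Put $\mathrm{RR}^{\rm obs}=\mu_1^*/\mu_0^*$ and $\theta_a=E(Y_a)$. We seek lower bounds on $\theta_1/\theta_0$ and $\theta_1-\theta_0$. For an apparently protective exposure, exchange the exposure labels. Until Result 3, we regard $\pi_a=\Pr(S=1\mid A=a)$ and $e=\Pr(A=1)$ as known numbers in $(0,1)$.

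We make three assumptions. Inequalities between distributions are required for every event.

**(C)** $Y_a\amalg A\mid U_c$ for each $a$, and $E(Y_a\mid U_c=u)\le R_c\,E(Y_a\mid U_c=u')$ for all $u,u'$. Also,
$$\frac1{\Gamma_c'}\Pr(U_c\in\cdot\mid A=0)\le\Pr(U_c\in\cdot\mid A=1)\le\Gamma_c\Pr(U_c\in\cdot\mid A=0).$$

**(S)** $Y\amalg S\mid A,U_s$, and $E(Y\mid A=a,U_s=u)\le R_a\,E(Y\mid A=a,U_s=u')$ for all $u,u'$. Also, within the group $A=a$,
$$\frac1{\Gamma_a'}\Pr(U_s\in\cdot\mid S=1-a)\le\Pr(U_s\in\cdot\mid S=a)\le\Gamma_a\Pr(U_s\in\cdot\mid S=1-a).$$

**(M)** Write $m_a(y)=E(Y^*\mid Y=y,A=a,S=1)$. There is an unknown nondecreasing line $\ell(y)=\alpha+\beta y$, mapping $[0,B]$ into itself, such that
$$m_1(y)\le\ell(y)\qquad\text{and}\qquad\ell(y)\le M\,m_0(y)$$
almost surely in the respective groups.

Here $M$ and the $R$'s lie in $[1,\infty)$, and the $\Gamma$'s lie in $(1,\infty)$. In the notation of [4], $R_c,\Gamma_c,R_a,\Gamma_a$ are $\mathrm{RR}_{U_cY}$, $\mathrm{RR}_{AU_c}$, $\mathrm{RR}_{U_sY\mid A=a}$, and $\mathrm{RR}_{SU_s\mid A=a}$. The *reverse limits* $\Gamma'\in(1,\infty]$ are optional. Setting them to $\infty$ removes them and gives the parameters of [4].

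For a binary outcome, suppose that sensitivity is at least the false-positive probability among the exposed. Then (M) holds with $\ell=m_1$ and $M=\max_y m_1(y)/m_0(y)$, the misclassification factor of [4]. Some such condition is needed, since $Y^*=1-Y$ reverses an effect without being differential. For other outcomes, (M) does not require linear calibration, because curvature is absorbed into $M$.

We call a population *compatible* if it satisfies these assumptions, has the given $\pi_a$ and $e$, and reproduces the distributions of $W_1$ and $W_0$.

Let $g_j=R_j\Gamma_j/(R_j+\Gamma_j-1)$ for $j=0,1,c$. The bound of [4], for a binary outcome with $\theta_1\ge\theta_0$, is
$$\theta_1/\theta_0\ \ge\ \mathrm{RR}^{\rm obs}/(M g_1g_0g_c).\tag{1}$$

### Motivating examples

We use two hypothetical studies. In the first, the observed risks are 0.30 in the exposed and 0.10 in the unexposed, and we want to bound the risk difference. In the second, the outcome is a score from 0 to 100. It is observed to be uniform on $[50,70]$ in the exposed and on $[30,50]$ in the unexposed.

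## The sharp multiple-bias bound

For a distribution $P$ with quantile function $q$, write $\mu(P)$ for its mean and put
$$\Phi_P(t)=\int_{1-t}^1q(s)\,ds.$$
Thus $\Phi_P(t)/t$ is the mean of the top fraction $t$. We use the same notation for random variables. Define
$$G_j=\frac{R_j\Gamma_j(\Gamma_j'-1)+\Gamma_j-1}{R_j(\Gamma_j'-1)+\Gamma_j'(\Gamma_j-1)}\le g_j,$$
with $G_j=g_j$ when $\Gamma_j'=\infty$. Two-sided bounding factors of this kind are known [7,12].

Selection and confounding each lead from one outcome distribution to another. We represent them by four *steps*. The steps for the exposed act on $B-Y$, so that every problem is a maximization.

| Step | Group and bias | $w$ | $\lambda$ | $\Lambda$ | $h(y)$ |
|---|---|---|---|---|---|
| $T_{0s}$ | unexposed, selection | $\pi_0$ | $1/\Gamma_0'$ | $\Gamma_0$ | $G_0y$ |
| $T_{0c}$ | unexposed, confounding | $1-e$ | $1/\Gamma_c'$ | $\Gamma_c$ | $G_cy$ |
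| $T_{1s}$ | exposed, selection | $\pi_1$ | $1/\Gamma_1$ | $\Gamma_1'$ | $B-(B-y)/G_1$ |
| $T_{1c}$ | exposed, confounding | $e$ | $1/\Gamma_c$ | $\Gamma_c'$ | $B-(B-y)/G_c$ |

To apply a step to a distribution $P$ on $[0,B]$, put $\kappa=(1-\lambda)/(\Lambda-\lambda)$. For $x\in[0,1]$, form $N_x$ by keeping the top fraction $\kappa x$ and the bottom fraction $\kappa(1-x)$ of $P$, splitting atoms if necessary, and renormalizing. If $\Lambda=\infty$, let $N_x$ instead put mass $x$ at $B$ and mass $1-x$ at 0. Set
$$Q_x=\lambda P+(1-\lambda)N_x,\qquad TP=wP+(1-w)Q_{x^*},$$
where $x^*$ is the largest $x$ with $\mu(Q_x)\le h(\mu(P))$.

Measurement error determines the starting distribution. For an integrable variable $Z$ with $EZ\ge0$, and $0\le z\le\min(B,EZ)$, let $P_{Z,z}$ be the distribution with
$$\Phi(t)=\min\{Bt,\ \Phi_Z(t),\ z\}.$$
It has mean $z$. Finally, define
$$V_a(Z)=\max_{0\le z\le\min(B,EZ)}\mu\big(T_{ac}T_{as}P_{Z,z}\big),\tag{2}$$
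$$\theta_0^+=V_0(MW_0),\qquad\theta_1^-=B-V_1(B-W_1).$$
The function maximized in (2) is concave in $z$.

**Result 1.** *If $\theta_1^->\theta_0^+$, then every compatible population has*
$$\frac{\theta_1}{\theta_0}\ge\frac{\theta_1^-}{\theta_0^+}\qquad\text{and}\qquad\theta_1-\theta_0\ge\theta_1^--\theta_0^+,\tag{3}$$
*and one compatible population with binary $U_c$ and $U_s$ attains both bounds. If $\theta_1^-\le\theta_0^+$, then some compatible population has $\theta_1=\theta_0$. In either case,*
$$\frac{\theta_1^-}{\theta_0^+}\ \ge\ \frac{\mathrm{RR}^{\rm obs}}{MG_c}\times\frac{\pi_1+(1-\pi_1)/G_1}{\pi_0+(1-\pi_0)G_0}\ \ge\ \frac{\mathrm{RR}^{\rm obs}}{Mg_1g_0g_c}.\tag{4}$$

The last inequality is strict if $R_1>1$ or $R_0>1$. All proofs are in the eAppendix.

When a null effect is compatible, attenuation by measurement error can hide an effect of the opposite sign, and (3) need not hold. The next result covers the whole range.

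**Result 2.** *If $\mu_1^*\le M\mu_0^*$, every pair $(\theta_1,\theta_0)\in[0,B]^2$ is compatible. Otherwise the compatible pairs are exactly the union of the rectangles*
$$\Big[B-V_1\big(B-\ell^{-1}(W_1)\big),\ B\Big]\times\Big[0,\ V_0\big(\ell^{-1}(MW_0)\big)\Big].\tag{5}$$
*The union is over increasing lines with $0\le\ell(0)\le M\mu_0^*$ and $\mu_1^*\le\ell(B)\le B$, and $\ell^{-1}(y)=(y-\alpha)/\beta$.*

#### Example

In the study of scores, take $M=1.1$ and $\pi_1=\pi_0=e=1/2$. Set all other parameters, including the reverse limits, to 2. The observed ratio is 1.5. The product formula reduces it to 0.58, and the middle term of (4) reduces it to 0.87. Neither excludes the null.

Result 1 gives $\theta_1^-=56.81$ and $\theta_0^+=47.51$. The true mean ratio is therefore at least 1.19, and the true mean difference is at least 9.29 points.

### Why the biases must be considered jointly

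One might expect the worst case to push each bias as far as possible in the same direction, so that $z$ takes its largest value in (2). This is false.

Let $B=100$, and let $W_0$ equal 50 with probability 0.9 and 100 otherwise. Take $M=R_0=1$, $\Gamma_0=5$, $R_c=\Gamma_c=2$, $\pi_0=e=1/2$, and no reverse limits. The largest starting mean is $z=55$, and it leads to the value 57.5.

Now suppose that 5% of the selected unexposed have a true score of 0 but were recorded as 50. Then $z=52.5$, and the value is 61.25, which is the maximum. By itself this error makes the observed effect too small. But it allows selection to conceal a wider spread of outcomes, and that spread allows more confounding. Maximizing the biases in turn would have given an invalid bound.

### Binary outcomes

If $Y^*$ is binary and $B=1$, the populations in Results 1 and 2 can be taken to have binary $Y$. The results are therefore exact in the setting of [4], and no search over $z$ is needed. Start from $p=\min(1,M\mu_0^*)$ for the unexposed and $p=\mu_1^*$ for the exposed. Apply the following map first for selection and then for confounding, with the corresponding $w$, $G$, and $\Gamma'$:
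$$\begin{aligned}\text{unexposed:}\quad&p\mapsto wp+(1-w)\min\{Gp,\ 1-(1-p)/\Gamma'\},\\ \text{exposed:}\quad&p\mapsto wp+(1-w)\max\{p/G,\ 1-\Gamma'(1-p)\}.\end{aligned}\tag{6}$$
The last entry in the maximum is omitted if $\Gamma'=\infty$. The resulting values are $\theta_0^+$ and $\theta_1^-$.

We have not imposed positivity within levels of $U_c$, although finite reverse limits imply it. If $\mu_1^*<1$, the values from (6) converge to their values without reverse limits as $\Gamma'\to\infty$. For binary outcomes, imposing positivity thus affects only whether (3) is attained or approached.

### Unknown selection probabilities

**Result 3.** *Suppose that the exposure prevalence in the sample is known, but $\pi_1,\pi_0,e$ are not. Compute $\theta_1^-$ and $\theta_0^+$ with $\pi_1=\pi_0=0$, once with $e=0$ and once with $e=1$.*

*If $\theta_1^->\theta_0^+$ both times, the infimum of each effect measure is the smaller of its two bounds in (3). If $\theta_1^-<\theta_0^+$ either time, a null effect is compatible. Without reverse limits only $e=0$ is needed, and then*
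$$\theta_1^-=\frac{\mu_1^*}{g_1g_c},\qquad\theta_0^+=\min\big\{B,\ Mg_0\mu_0^*,\ M\Gamma_0\Phi_{W_0}(1/\Gamma_0)\big\}.\tag{7}$$

For a binary outcome, (7) gives the sharp risk difference bound
$$\theta_1-\theta_0\ \ge\ \frac{\mu_1^*}{g_1g_c}-Mg_0\mu_0^*$$
whenever the right side is positive. It uses only the seven parameters of [4]. In the same situation, (7) shows that (1) cannot be improved without further information.

#### Example

In the study of risks, take $M=1.2$ and set the other six parameters to 2. The bounds below are rounded down.

| Information used | Risk ratio at least | Risk difference at least |
|---|---|---|
| Seven parameters | 1.05, as in (1) | 0.008 |
| Also $\pi_1=\pi_0=e=1/2$ | 1.40 | 0.066 |
| Also reverse limits of 2 | 1.60 | 0.091 |

### Other orderings and scales

If selection follows measurement, it is natural to state (S) for $Y^*$ and to state (M) in the total population [4].

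**Result 4.** *Under these alternative assumptions, with $Y^*\in[0,B]$, Result 1 holds with*
$$\theta_0^+=\mu(T_{0c}P_{Z,z}),\qquad\theta_1^-=B-\mu(T_{1c}T_{1s}F).$$
*Here $F$ is the distribution of $B-W_1$, $Z/M$ has the distribution obtained by applying $T_{0s}$ to that of $W_0$, and $z=\min(B,EZ)$.*

We now return to the original ordering.

**Result 5.** *(a) Suppose that the potential outcomes are nonnegative and integrable, with no known upper limit, and that (M) holds with $\alpha\ge0$ and $0\le\beta\le1$. Replace $\theta_1^-$ and $\theta_0^+$ by their limits as $B\to\infty$. If the first exceeds the second, then (3) holds and cannot be improved.*

*(b) Replace each restriction involving $R_j$ by the restriction that the conditional means differ by at most $D_j$. Replace $\ell\le Mm_0$ by $\ell\le m_0+\Delta$, with $\Delta\ge0$. Then Result 1, apart from (4), holds with $W_0+\Delta$ in place of $MW_0$ and with*
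$$h(y)=y+D_j\,\frac{(1-1/\Gamma_j)(1-1/\Gamma_j')}{1-1/(\Gamma_j\Gamma_j')}$$
*in each step.*

### Exposure misclassification

Nondifferential error in the exposure can be added without another parameter.

**Result 6.** *Suppose that $Y^*\le B$ and that the exposure is recorded as $A^*$. Assume $A^*\amalg Y^*\mid A,S=1$ and*
$$\Pr(A=1\mid A^*=1,S=1)\ge\Pr(A=1\mid A^*=0,S=1).$$
*Compute $\theta_1^-$ and $\theta_0^+$ from the distributions of $Y^*$ in the recorded exposure groups. If $\theta_1^->\theta_0^+$, then (3) still holds.*

## The multi-bias E-value

Set all specified sensitivity parameters to a common value $x$. By Result 1, the exact multi-bias E-value is the infimum of those $x$ for which $\theta_1^-\le\theta_0^+$. It is the same for the ratio and the difference.

Consider a binary outcome with unknown selection probabilities and no reverse limits. Result 3 shows that the equation $x^7/(2x-1)^3=\mathrm{RR}^{\rm obs}$ from [4] is exact in this case. In the study of risks it gives 1.71. Knowing that $\pi_1=\pi_0=e=1/2$ changes the equation to $x^5/(2x-1)^2=3$ and raises the value to 1.86. Also setting the reverse limits to $x$ gives $(x^2+1)^2/(4x)=3$ and the value 1.96.

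## Computation

Each step requires sorted outcomes and the solution of one monotone equation. The search in (2) can be skipped if the selection step has $x^*=1$ at the largest $z$, because that $z$ is then optimal.

Confidence limits also follow. Suppose that $Y^*\le B$ and that there are $n_a$ independent observations in group $a$. Put $\varepsilon_a=\min\{1,\sqrt{\log(2/\delta)/(2n_a)}\}$. Move mass $\varepsilon_0$ from the bottom of the unexposed empirical distribution to $B$, and mass $\varepsilon_1$ from the top of the exposed one to 0.

By the one-sided Dvoretzky–Kiefer–Wolfowitz inequality [13], with probability at least $1-\delta$ these distributions are stochastically larger than $W_0$ and smaller than $W_1$, respectively. By Lemma 3, $V_a(Z)$ is nondecreasing as $Z$ increases stochastically. The resulting bounds therefore hold with that probability, simultaneously for all values of the sensitivity parameters.

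## Discussion

Under (C), (S), and (M), Result 2 describes everything that the data imply about the two mean potential outcomes. When a null effect can be excluded, Result 1 reduces this description to a bound that is simple to compute. The gains over the product bound come from the selection probabilities, the reverse limits, and the observed spread of the outcome.

Some questions remain. We have not obtained sharp bounds under *differential* exposure misclassification, the subject of the second result of [4]. When a null effect is compatible, finding the extreme effects from Result 2 requires a search over lines. Finally, sharpness is relative to the stated assumptions, which allow $U_s$ to depend on both $U_c$ and $A$. Further knowledge of the causal diagram could narrow the bounds.

# eAppendix

## 1. Preliminaries

For integrable distributions, write $P\preceq\tilde P$ if $\int(y-t)_+\,dP\le\int(y-t)_+\,d\tilde P$ for all $t$. This is the increasing convex order, and it is preserved by mixing. We use two standard equivalent conditions [14, Section 4.A; 15]:

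- $\Phi_P\le\Phi_{\tilde P}$ on $[0,1]$.
- There is a coupling $X\sim P$, $\tilde X\sim\tilde P$ with $X\le E(\tilde X\mid X)$ almost surely.

If the means agree, the inequality in this coupling is an equality. For a probability kernel $K$, we write $PK=\int K(y,\cdot)\,dP(y)$.

## 2. A single bias

The reduction to a binary variable in the first lemma also has a counterpart in differential privacy [16].

**Lemma 1.** *Fix $R,\Gamma,\Gamma'$ and the corresponding $G$.*

*(a) Let $\nu/\Gamma'\le\nu'\le\Gamma\nu$ be distributions of $U$. Let $K$ be a kernel from $U$ to the outcome whose means differ by a factor of at most $R$. Then $P=\nu K$ and $P'=\nu'K$ satisfy*
$$P/\Gamma'\le P'\le\Gamma P,\qquad\mu(P')\le G\mu(P).\tag{8}$$

*(b) Conversely, every pair satisfying (8) and $\mu(P)\le\mu(P')$ arises in this way with binary $U$. The distributions $\nu,\nu'$ can be chosen to depend only on $\Gamma,\Gamma'$.*

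*Proof.* Put $\gamma=1/\Gamma$, $\gamma'=1/\Gamma'$, and
$$H=\frac{P'-\gamma'P}{1-\gamma'},\qquad J=\frac{P-\gamma P'}{1-\gamma}.$$
The first part of (8) says exactly that $H$ and $J$ are probability distributions. The inequality $\mu(H)\le R\mu(J)$ rearranges to
$$\{1-\gamma+R\gamma(1-\gamma')\}\,\mu(P')\le\{R(1-\gamma')+\gamma'(1-\gamma)\}\,\mu(P),$$
which is the second part.

In (a), $H$ and $J$ are mixtures of the $K(u,\cdot)$. Their mixing distributions are $(\nu'-\gamma'\nu)/(1-\gamma')$ and $(\nu-\gamma\nu')/(1-\gamma)$. Hence $\mu(H)\le R\mu(J)$, and (8) follows.

For (b), put $\eta=(1-\gamma')/(1-\gamma\gamma')$. Then
$$P'=\eta H+(1-\eta)J,\qquad P=\gamma\eta H+(1-\gamma\eta)J.\tag{9}$$
Take $\nu'(1)=\eta$, $\nu(1)=\gamma\eta$, $K(1,\cdot)=H$, and $K(0,\cdot)=J$. The ratio $\nu'/\nu$ is $\Gamma$ at 1 and $\gamma'$ at 0. By (9) and $\mu(P)\le\mu(P')$, we have $\mu(J)\le\mu(H)\le R\mu(J)$, as required. ∎

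In this notation $G=\{1+(R-1)\eta\}/\{1+(R-1)\gamma\eta\}$. This is nondecreasing in $\eta$, so $1\le G\le g\le\Gamma$.

Fix one of the four steps. Its function $h$ is affine and increasing, and $h(y)\ge y$ on $[0,B]$. Call a distribution $Q$ on $[0,B]$ *admissible for* $P$ if
$$\lambda P\le Q\le\Lambda P,\qquad\mu(Q)\le h(\mu(P)).$$
There is no upper restriction on $Q$ when $\Lambda=\infty$. Admissible pairs $(P,Q)$ form a convex set that contains every pair $(P,P)$.

**Lemma 2.** *(a) The distribution $Q_{x^*}$ is admissible and has the largest admissible mean. That mean is*
$$\min\{h(\mu(P)),\ \lambda\mu(P)+(1-\lambda)\Phi_P(\kappa)/\kappa\}\ \ge\ \mu(P),\tag{10}$$
*where $\Phi_P(\kappa)/\kappa$ is read as $B$ if $\Lambda=\infty$. In particular, $P\preceq\tilde P$ implies $\mu(TP)\le\mu(T\tilde P)$.*

*(b) Let $P\preceq\tilde P$ be distributions on $[0,B]$. Suppose that their means agree, or that $x^*=1$ for $\tilde P$. Then every $Q$ admissible for $P$ satisfies*
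$$wP+(1-w)Q\preceq T\tilde P.$$

*Proof.* (a) The distributions between $\lambda P$ and $\Lambda P$ are those of the form $\lambda P+(1-\lambda)N$ with $N\le P/\kappa$. If $\Lambda=\infty$, $N$ is any distribution on $[0,B]$.

The mean of such an $N$ lies between $\mu(N_0)\le\mu(P)$ and $\mu(N_1)=\Phi_P(\kappa)/\kappa\ge\mu(P)$. As $x$ increases, $N_x$ increases stochastically and its mean varies continuously. Since $h(y)\ge y$, the value $x^*$ exists and (10) follows. Expression (10) is nondecreasing in $\Phi_P$, which gives the last assertion.

(b) The coupling in Section 1 gives a kernel $K$ with $PK=\tilde P$ such that $K(y,\cdot)$ has mean at least $y$. That mean is exactly $y$ if $\mu(P)=\mu(\tilde P)$. Redefine $K(y,\cdot)$ as the point mass at $y$ on the exceptional $P$-null set, so that these statements hold for all $y$. Then
$$Q\preceq QK,\qquad\lambda\tilde P\le QK\le\Lambda\tilde P.$$

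From now on, construct $N_x$, $Q_x$, and $x^*$ from $\tilde P$. Write $QK=\lambda\tilde P+(1-\lambda)N$, and choose $x$ with $\mu(N_x)=\mu(N)$. We have $x\le x^*$. This is immediate if $x^*=1$. In the case of equal means it follows from $\mu(Q_x)=\mu(Q)\le h(\mu(\tilde P))$.

We next show that $N\preceq N_x$, using the crossing argument of [17]. There are points $y_-\le y_+$ such that $N_x$ vanishes on $(y_-,y_+)$ and agrees with $\tilde P/\kappa$ outside $[y_-,y_+]$. If $\Lambda=\infty$, take these points to be 0 and $B$. Thus $N_x-N$ is nonpositive between the points and nonnegative outside them.

For $\phi(y)=(y-t)_+$, let $c$ be the line that agrees with $\phi$ at $y_-$ and $y_+$. Use a supporting line if the points coincide. Then $\phi-c$ is nonpositive between the points, nonnegative outside them, and zero at them. Since $N$ and $N_x$ have equal means,
$$\int\phi\,d(N_x-N)=\int(\phi-c)\,d(N_x-N)\ge0.$$
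Therefore $Q\preceq QK\preceq Q_x\preceq Q_{x^*}$. Mixing with $P\preceq\tilde P$ completes the proof. ∎

## 3. The three biases in one exposure group

Fix a group $a$, and let $w_s,w_c\in[0,1]$ be the weights of its two steps. A *chain for* $Z$ is a triple $(P,Q,Q')$ of distributions on $[0,B]$ such that:

- $P\preceq Z$;
- $Q$ is admissible for $P$ in the selection step;
- $Q'$ is admissible for $\bar P=w_sP+(1-w_s)Q$ in the confounding step.

Its *value* is $w_c\mu(\bar P)+(1-w_c)\mu(Q')$.

**Lemma 3.** *If $EZ\ge0$, the values of chains for $Z$ form the interval $[0,V_a(Z)]$. Each value is attained by a chain with $\mu(Q)\ge\mu(P)$ and $\mu(Q')\ge\mu(\bar P)$. The function in (2) is concave and attains its maximum.*

*Proof.* The function $\min\{Bt,\Phi_Z(t),z\}$ is continuous and concave. It vanishes at 0, is at most $Bt$, and reaches its maximum $z$ at $t=1$. Its slopes therefore lie in $[0,B]$. It defines a distribution $P_{Z,z}\preceq Z$ on $[0,B]$ with mean $z$.

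Take a chain with $\mu(P)=z$. Then $z\le\min(B,EZ)$, and $\Phi_P(t)$ is bounded by each of $Bt$, $\Phi_Z(t)$, and $z$. Hence $P\preceq P_{Z,z}$, with equal means. Lemma 2(b) gives $\bar P\preceq T_{as}P_{Z,z}$. By Lemma 2(a), the value is at most
$$\mu(T_{ac}\bar P)\le\mu(T_{ac}T_{as}P_{Z,z}).$$
Equality is attained by starting at $P_{Z,z}$ and using $Q_{x^*}$ in both steps. By (10), that chain has the two stated inequalities between means.

The chains form a convex, weakly compact set. On this set both $\mu(P)$ and the value are continuous and linear. This proves concavity and attainment. Three point masses at 0 form a chain of value 0, and mixing it with an optimal chain gives every intermediate value. ∎

Every starting distribution satisfies $P\preceq P_{Z,\min(B,EZ)}$. The second case of Lemma 2(b) therefore proves the shortcut stated under Computation.

## 4. Results 1 and 2

Fix an increasing line $\ell$ allowed in (M), and put
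$$Z_0=\ell^{-1}(MW_0),\qquad Z_1=B-\ell^{-1}(W_1).$$
Taking expectations in (M) shows that $EZ_0\ge0$ and $EZ_1\ge0$ are necessary. These conditions are $\ell(0)\le M\mu_0^*$ and $\ell(B)\ge\mu_1^*$. Assuming them, we show that the pairs compatible with this particular line are exactly those in (5).

### 4.1 Necessity

Let $P,Q,Q'$ be the distributions of
$$Y\mid A=0,S=1,\qquad Y\mid A=0,S=0,\qquad Y_0\mid A=1.$$
By (M), $Y\le E\{\ell^{-1}(MY^*)\mid Y\}$ among the selected unexposed, so $P\preceq Z_0$. Lemma 1(a), applied to $U_s$ and to $U_c$, gives admissibility in the two steps. The triple is thus a chain of value $\theta_0$.

For the exposed, use the distributions of
$$B-Y\mid A=1,S=1,\qquad B-Y\mid A=1,S=0,\qquad B-Y_1\mid A=0.$$
Assumption (M) gives $P\preceq Z_1$. In both applications of Lemma 1(a), the input to the step now plays the role of $P'$. On the original scale, the new distribution is therefore between $1/\Gamma$ and $\Gamma'$ times the input, and its mean is at least $1/G$ times the input mean. After reflection these are the last two rows of the table of steps. This chain has value $B-\theta_1$. Lemma 3 now gives (5).

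### 4.2 Sufficiency

Given a pair in (5), choose the two chains supplied by Lemma 3. Reflect the exposed chain back to the original scale. Construct a population as follows.

1. Draw $A$ with $\Pr(A=1)=e$. Draw a binary $U_c$ from $\nu'$ if $A=1$ and from $\nu$ if $A=0$, using Lemma 1(b) with $\Gamma_c,\Gamma_c'$.

2. Apply Lemma 1(b) to $(\bar P,Q')$ for the unexposed and to $(Q',\bar P)$ for the exposed. Both applications use the same $\nu,\nu'$. Given $U_c$, draw $Y_0$ and $Y_1$ from the resulting kernels, independently of $A$. Then (C) holds, the potential outcomes have the required means, and $Y\mid A=a$ has the distribution $\bar P$ of group $a$.

3. In each group, apply Lemma 1(b) to the selection pair. With $\Pr(S=1)=\pi_a$, this gives a joint distribution of $(S,U_s,Y)$ that satisfies (S) and has $Y$-marginal $\bar P$. Draw $(S,U_s)$ from its conditional distribution given $Y$.

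4. Among the selected, draw $Y^*$ given $(A,Y)$ using the coupling for $P\preceq Z_a$, transformed back to $W_a$. This reproduces the observed distributions and gives (M).

No stage changes the joint distribution of the variables drawn before it. The population is therefore compatible.

### 4.3 Result 2

If $\mu_1^*\le M\mu_0^*$, take the constant line $\ell\equiv\mu_1^*$. Let $Y^*$ be independent of $Y$ given $A$, with no confounding or selection bias. Any pair of means is then possible.

If $\mu_1^*>M\mu_0^*$, no constant line satisfies (M). Taking the union of (5) over the increasing lines proves the result.

### 4.4 Result 1

In any compatible population, replace each $Y_a$ by $\ell(Y_a)\in[0,B]$. The conditional independences are preserved. So are the restrictions on ratios of means, because $k\le Rk'$ implies $\alpha+\beta k\le R(\alpha+\beta k')$. Assumption (M) now holds with the identity line. Section 4.1 gives
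$$\ell(\theta_1)\ge\theta_1^-,\qquad\ell(\theta_0)\le\theta_0^+.\tag{11}$$

If $\theta_1^->\theta_0^+$, then $\theta_1>\theta_0$. Since $\alpha\ge0$ and $\beta\le1$,
$$\theta_1/\theta_0\ge\ell(\theta_1)/\ell(\theta_0),\qquad\theta_1-\theta_0\ge\ell(\theta_1)-\ell(\theta_0).$$
Together with (11), this proves (3).

Section 4.2, with the identity line, attains every point of $[\theta_1^-,B]\times[0,\theta_0^+]$. This rectangle contains $(\theta_1^-,\theta_0^+)$, and it meets the diagonal if $\theta_1^-\le\theta_0^+$.

Finally, using only the first entry of the minimum in (10) gives
$$\theta_0^+\le M\mu_0^*\{\pi_0+(1-\pi_0)G_0\}(1-e+eG_c),$$
$$\theta_1^-\ge\mu_1^*\{\pi_1+(1-\pi_1)/G_1\}\{e+(1-e)/G_c\}.$$
The quotient of the two final factors is $G_c$, which proves (4). ∎

### 4.5 Binary outcomes

If $Y^*$ is binary and $B=1$, each $Z_a$ takes only a value at least 1 and a value at most 0. Hence $\Phi_{Z_a}(t)\ge\min(t,EZ_a)$, so $P_{Z_a,z}$ is Bernoulli with mean $z$. The steps and the mixing in Lemma 3 preserve support on $\{0,1\}$.

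For a Bernoulli distribution with mean $p$, expression (10) equals
$$\min\{h(p),\ \Lambda p,\ 1-\lambda(1-p)\},$$
where the middle entry is omitted if $\Lambda=\infty$. This is nondecreasing in $p$, so the largest $z$ is optimal. Using $G\le\Gamma$ to remove the redundant entry gives (6).

Requiring sensitivity to be at least the false-positive probability in both groups does not shrink the compatible set. Indeed, we may take $m_1=c_1\ell$ and $m_0=c_0+(1-c_0)\ell/M$, choosing $c_0,c_1\in[0,1]$ to reproduce the observed risks.

## 5. Result 3

If $(P,Q,Q')$ is a chain with selection weight $\pi$, then $(P,\bar P,Q')$ is a chain with selection weight 0 and the same value.

Conversely, let $(P,Q,Q')$ be a chain with selection weight 0 and value $v$. Then $(P,Q,\pi P+(1-\pi)Q')$ is a chain with selection weight $\pi$ and value $\pi\mu(P)+(1-\pi)v$. Both statements follow from convexity of the set of admissible pairs. Thus the bounds at $\pi_1=\pi_0=0$ are valid for all selection probabilities, and they are approached as those probabilities tend to zero.

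If the sample prevalence is $\rho$, every $e\in(0,1)$ is possible with arbitrarily small selection probabilities. Take $\pi_1=\varepsilon\rho/e$ and $\pi_0=\varepsilon(1-\rho)/(1-e)$.

At $\pi_1=\pi_0=0$, the set of chains does not depend on $e$, and their values are affine in $e$ with bounded slopes. So $\theta_0^+(e)$ is continuous and convex, while $\theta_1^-(e)$ is continuous and concave. For each $r\ge0$, the function $\theta_1^-(e)-r\theta_0^+(e)$ is therefore smallest at an endpoint. Together with Result 1, this proves the assertions about the infima and the null.

Without reverse limits, (10) gives
$$\theta_1^-(e)=\frac{\mu_1^*}{g_1}\Big(e+\frac{1-e}{g_c}\Big),\qquad\theta_0^+(0)=\max_z\min\{g_0z,\ B,\ M\Gamma_0\Phi_{W_0}(1/\Gamma_0)\}.$$
Taking $z=\min(B,M\mu_0^*)$ yields (7). Also $\theta_1^-(1)=g_c\theta_1^-(0)$ and $\theta_0^+(1)\le g_c\theta_0^+(0)$. Hence $e=1$ gives neither a smaller ratio nor, when the difference at $e=0$ is positive, a smaller difference. ∎

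## 6. Results 4, 5, and 6

### 6.1 Result 4

As in Section 4.4, replace $Y_a$ by $\ell(Y_a)$. Apply Lemma 1(a), and then Lemma 2(b) with $\tilde P=P$. These show that the distribution of $Y^*\mid A=0$ is dominated in $\preceq$ by that of $Z/M$.

Assumption (M) and the range restriction then imply that $\ell(Y)\mid A=0$ is dominated by $P_{Z,z}$. Likewise, $B-\ell(Y)\mid A=1$ is dominated by $T_{1s}F$. Lemma 2(a) gives (11), and (3) and (4) follow as before.

For attainment, use the displayed distributions in Section 4.2, exchanging its last two stages. Draw $Y^*$ given $(A,Y)$, and then $(S,U_s)$ given $(A,Y^*)$. To obtain the rest of the rectangle, keep the selection distributions fixed. Mix the two distributions in each confounding step with point masses at 0, working on the reflected scale for the exposed. ∎

### 6.2 Result 5

(a) On the original scale, the constraints on a chain involve $B$ only through the support. Thus $\theta_0^+$ is nondecreasing in $B$ and $\theta_1^-$ is nonincreasing. Their limits exist by the inequalities in Section 4.4.

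After replacing $Y_a$ by $\ell(Y_a)$, a compatible population gives a triple $(P,Q,Q')$ in each group on the original scale. These satisfy all the constraints except bounded support. We show that they can be made finitely supported without changing their means.

The vector of densities of $P,Q,Q'$ with respect to $P+Q+Q'$ lies in a polytope determined by the density restrictions. Let its vertices be $v_i$. Triangulating the polytope gives
$$(P,Q,Q')=\sum_i v_i\xi_i$$
for finitely many finite measures $\xi_i$ with finite first moments. Replace each nonzero $\xi_i$ by an atom of the same mass at its mean. This preserves all means and density restrictions. By Jensen's inequality it cannot increase the $P$-expectation of a convex function, so it also preserves the measurement constraint in either group.

The new triples are chains for all large $B$. Hence (11) holds for the limits, and (3) follows. The populations attaining the bounds at finite $B$ approach these limits, which proves sharpness.

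(b) By (9),
$$\mu(P')-\mu(P)=\eta(1-\gamma)\{\mu(H)-\mu(J)\}.$$
Lemma 1 therefore holds with $\mu(P')\le\mu(P)+\eta(1-\gamma)D$ in place of its mean restriction. This gives the stated $h$ in both groups.

Lemmas 2 and 3 use only that $h$ is affine, increasing, and at least the identity. Replacing $Y_a$ by $\ell(Y_a)$ preserves the new restrictions because $\beta\le1$. Sections 4.1, 4.2, and the proof of (3) and its sharpness now apply with $W_0+\Delta$. ∎

### 6.3 Result 6

Regard the bounds as functions $\theta_1^-(F)$ and $\theta_0^+(F)$ of the input distribution. Mixing chains shows that the first is convex and the second concave. The chain in which all three distributions equal the input shows that
$$\theta_1^-(F)\le\mu(F)\le\theta_0^+(F).$$

Let $F_1,F_0$ be the distributions of $Y^*$ in the true exposure groups of the sample. The recorded groups have distributions $\hat F_a=q_aF_1+(1-q_a)F_0$, with $q_1\ge q_0$. If $\theta_1^-(\hat F_1)>\theta_0^+(\hat F_0)$, then
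$$\mu(F_1)\ge\mu(\hat F_1)>\mu(\hat F_0)\ge\mu(F_0).$$
Consequently,
$$\theta_1^-(F_0)\le\mu(F_0)\le\theta_0^+(\hat F_0)<\theta_1^-(\hat F_1)\le q_1\theta_1^-(F_1)+(1-q_1)\theta_1^-(F_0).$$
This forces $\theta_1^-(F_1)\ge\theta_1^-(\hat F_1)$. The symmetric argument gives $\theta_0^+(F_0)\le\theta_0^+(\hat F_0)$. Apply Result 1 to $F_1,F_0$. ∎

## 7. Calculations for the non-binary examples

In the study of scores, every step has $\kappa=1/3$ and $G=5/4$. At the largest $z$, every step also has $x^*=1$, so that $z$ is optimal and $TP=\frac34P+\frac14N_1$.

Measure position by a uniform variable on $[0,1]$, starting from the tail that is upweighted. After selection its mean is $5/12$, and the extreme third of its distribution is uniform on $[0,2/9]$. After confounding its mean is $\frac34\cdot\frac5{12}+\frac14\cdot\frac19=\frac{49}{144}$. Thus
$$\theta_0^+=55-22\cdot\tfrac{49}{144},\qquad\theta_1^-=50+20\cdot\tfrac{49}{144}.$$

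In the example with two recorded values, put $z=55-50\delta$ with $0\le\delta\le0.1$. Then $P_{W_0,z}$ has masses $(\delta,\ 0.9-\delta,\ 0.1)$ at $(0,50,100)$. The selection step changes these to $(3\delta,\ 0.9-5\delta,\ 0.1+2\delta)$. The function in (2) is therefore
$$\tfrac12z+\tfrac12\min\{\tfrac43z,\ 60+200\delta\}.$$
It equals 57.5 at $\delta=0$ and is largest at $\delta=0.05$, where it equals 61.25. For $z<50$ the function in (2) is at most $7z/6<61.25$, so this is the global maximum.
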